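\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[bookmarks=false,hidelinks]{hyperref}

\title{Absolutely Stabilizer States via Random Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\STAB}{\mathrm{STAB}}

\begin{document}
\maketitle

\begin{abstract}
A quantum state is absolutely stabilizer if each of its unitary conjugates is a mixture of stabilizer states. Zurel and Davis conjectured that, for $n$ qubits, this property is characterized by $n$ explicit inequalities on the spectrum, which come from the closed and noncontextual (CNC) operators. The conjecture is true for $n=1,2$. We show that it is false for every $n\ge12$, and that it fails by an exponential factor. With $D=2^n$, every absolutely stabilizer state satisfies
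\[
 \Tr\rho^2\le \frac1D+\frac{(\ln 2)\,n^2+O(n)}{D^2},
\]
whereas the conjecture admits purity $\frac1D+\frac1{(2n+1)D}$. Consequently, the absolutely stabilizer states of $n$ qubits form a Hilbert--Schmidt ball up to a dilation by $O(n)$. For qudits of odd prime dimension the shape is different: we prove that it is a trace-norm ball up to a dilation independent of $n$.
\end{abstract}

\section{Introduction}

Let \(p\) be a prime, let \(n\ge1\), and put \(D=p^n\). A \emph{stabilizer state} is a unit vector in \((\mathbb C^p)^{\otimes n}\), taken up to phase, that is a common eigenvector of a maximal commuting set of Pauli operators. The convex hull of the corresponding rank-one projections is the \emph{stabilizer polytope} \(\STAB\). States outside it are called \emph{magic}, and they are the resource that makes stabilizer circuits universal \cite{BK}. A state \(\rho\) is \emph{absolutely stabilizer} if \(U\rho U^*\in\STAB\) for every unitary \(U\). This property depends only on the eigenvalues \(\lambda_1\ge\dots\ge\lambda_D\) of \(\rho\), so it is natural to ask which spectra have it.

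The analogous question for entanglement, known as separability from spectrum, has been studied for a long time; see \cite{GB,Johnston,KZ}. For magic, the notion appeared in work of Liu, Haug, Ye, Liu and Roth \cite{Triangle}. Zurel and Davis \cite{ZD} began its systematic study and raised the problem of describing the shape of the set of absolutely stabilizer states. They showed that the admissible spectra form a polytope, with one inequality for each vertex of the polytope \(\Lambda\) dual to \(\STAB\).

The vertices of \(\Lambda\) are not known in general. For qubits, a distinguished family is given by the CNC operators of \cite{CNC}. Up to Clifford conjugation, they are
\[
 A_m=2^{-m}\Bigl(I+\sum_{i=1}^{2m+1}\pm\gamma_i\Bigr)\otimes|0\rangle\langle0|^{\otimes(n-m)},
 \qquad 1\le m\le n,
\]
where the \(\gamma_i\) are pairwise anticommuting Pauli operators on \(m\) qubits. The nonzero eigenvalues of \(A_m\) are \(2^{-m}(1\pm\sqrt{2m+1})\), each with multiplicity \(2^{m-1}\). Hence \(\Tr(A_mU\rho U^*)\ge0\) for all unitaries \(U\) if and only if
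\begin{equation}
 \bigl(\sqrt{2m+1}-1\bigr)\sum_{i=1}^{2^{m-1}}\lambda_i
 \le
 \bigl(\sqrt{2m+1}+1\bigr)\sum_{i=1}^{2^{m-1}}\lambda_{D+1-i}.
\label{eq:cnc}
\end{equation}
Zurel and Davis conjectured that no other vertex needs to be tested. In terms of states, their conjecture reads as follows.

\begin{conjecture}[Zurel--Davis \cite{ZD}]\label{conj:zd}
An \(n\)-qubit state is absolutely stabilizer if and only if it satisfies \eqref{eq:cnc} for all \(1\le m\le n\).
\end{conjecture}

They verified this for \(n\le2\). In particular, for two qubits the \(22{,}320\) vertices of \(\Lambda\) reduce to two inequalities. Our first result disproves the conjecture.

\begin{theorem}\label{thm:counter}
Let \(n\ge12\), and let \(Z_1\) be the Pauli operator \(Z\) on the first of \(n\) qubits. The state
\[
 \frac1{2^n}\Bigl(I+\frac{Z_1}{\sqrt{2n+1}}\Bigr)
\]
satisfies \eqref{eq:cnc} for all \(1\le m\le n\), but it is not absolutely stabilizer.
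\end{theorem}

Our main result describes the set that replaces the conjectured one. We call the traceless operator \(H=D\rho-I\) the \emph{deviation} of \(\rho\). We write \(\sigma_1\ge\dots\ge\sigma_D\) for the absolute values of its eigenvalues, and \(\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty\) for the trace, Hilbert--Schmidt and operator norms. Note that \(\Tr\rho^2=1/D+\|H\|_2^2/D^2\).

\begin{theorem}\label{thm:main}
Let \(\rho\) be an \(n\)-qubit state with deviation \(H\).
\begin{enumerate}
\item[(i)] If \(\|H\|_2\le1/3\), then \(\rho\) is absolutely stabilizer.
\item[(ii)] If \(\rho\) is absolutely stabilizer, then
\begin{equation}
 \sum_{j=1}^k\sigma_j^2\le600\,\bigl(\log_2(4k)\bigr)^2\qquad(1\le k\le D),
\label{eq:local}
\end{equation}
and, with an absolute implied constant,
\begin{equation}
 \|H\|_2^2\le(\ln2)\,n^2+O(n).
\label{eq:global}
\end{equation}
\end{enumerate}
\end{theorem}

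Thus \(\sigma_k=O(\log(4k)/\sqrt k)\) uniformly in \(n\), and by part (i) this is best possible apart from the logarithm. For comparison, the state in Theorem~\ref{thm:counter} has \(\|H\|_2^2=2^n/(2n+1)\).

In odd prime dimension another norm governs the problem, and we determine the set up to a constant factor.

\begin{theorem}\label{thm:odd}
Let \(p\) be an odd prime, and let \(\rho\) be a state of \(n\) qudits of dimension \(p\), with deviation \(H\). Then
\[
 \|H\|_1\le\frac{2\sqrt p}{(\sqrt p+1)^2}
 \quad\Longrightarrow\quad
 \rho\text{ is absolutely stabilizer}
 \quad\Longrightarrow\quad
 \|H\|_1\le2 .
\]
\end{theorem}

The closest earlier results concern inscribed balls and random states. Zurel and Davis \cite{ZD} found the Hilbert--Schmidt inradius of \(\STAB\) for odd \(p\), and they characterized the absolutely Wigner-positive states. The second implication in Theorem~\ref{thm:odd} is a quick consequence of the inequality in that characterization; the first implication is the new one. Liu and Winter \cite{LW} used a union bound over stabilizer states to show that random pure states are highly magic. For qubits, Liu and Liu \cite{LL} obtained an inscribed ball of the order in Theorem~\ref{thm:main}(i), so that part is not new and is proved here for completeness. They also showed that random induced states typically remain magic until they are within a logarithmic factor of this ball, which gives another route to the failure of Conjecture~\ref{conj:zd} for unspecified large \(n\). These results treat particular random spectra, whereas Theorem~\ref{thm:main}(ii) applies to every spectrum and at every scale \(k\).

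Our proof builds a witness from the deviation itself and rotates the state and the witness by the same random unitary. Their inner product is unchanged, while the witness becomes small on all stabilizer states at once. Applying this to stabilizer subspaces of all dimensions gives \eqref{eq:local}. That bound allows us to remove the top layer of the spectrum, and a second application then gives \eqref{eq:global}. The sufficient conditions come from a dimension-free bound on the eigenvalues of the operators in \(\Lambda\).

\paragraph{Organization.}
Section~\ref{sec:model} collects the facts about \(\STAB\) and \(\Lambda\) that we need, including the eigenvalue bound. Section~\ref{sec:witness} contains the random-witness estimate. Theorems~\ref{thm:counter} and~\ref{thm:main} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:odd} in Section~\ref{sec:odd}.

\section{The stabilizer polytope and its witnesses}\label{sec:model}

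Let \(\mathcal S_n\) be the set of stabilizer states of \(n\) qudits. We use the following standard facts.
\begin{enumerate}
\item[(S1)] The Clifford group acts transitively on \(\mathcal S_n\), and \(|\mathcal S_n|=p^n\prod_{j=1}^n(p^j+1)\). For \(n=1\), the stabilizer states form \(p+1\) orthonormal bases. Tensoring a stabilizer state with \(|0\rangle\) gives a stabilizer state. Contracting one of its qudits with \(\langle0|\) gives a multiple, possibly zero, of a stabilizer state \cite{AG,Gross}.
\item[(S2)] The Clifford group is a unitary \(2\)-design: averaging an operator on \((\mathbb C^D)^{\otimes2}\) over conjugation by \(C\otimes C\) gives a linear combination of the identity and the swap \(F\) \cite{GAE}.
\item[(S3)] For \(p=2\), the stabilizer states form a projective \(3\)-design: the average of \(|s\rangle\langle s|^{\otimes3}\) is a positive multiple of the sum of the six permutation operators \cite{KG,Zhu}.
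\item[(S4)] For odd \(p\), the parity operator \(R:|x\rangle\mapsto|{-x}\rangle\), where \(x\in\mathbb F_p^n\), satisfies \(\langle s|R|s\rangle\ge0\) for every \(s\in\mathcal S_n\) \cite{Gross}.
\end{enumerate}

Call a Hermitian operator \(X\) a \emph{witness} if \(\langle s|X|s\rangle\ge0\) for all \(s\in\mathcal S_n\), and let \(\Lambda\) be the set of witnesses of trace one.

For \(r\in\{1,p\}\), let \(\Pi_0\) be the rank-\(r\) projection given by \(|0\rangle\langle0|^{\otimes n}\) or by \(I\otimes|0\rangle\langle0|^{\otimes(n-1)}\), respectively. Let \(\Pi\) be a uniformly random Clifford conjugate of \(\Pi_0\). By (S2), \(\E\,\Pi\otimes\Pi=aI+bF\). Taking traces against \(I\) and \(F\) gives
\[
 a=\frac{r(rD-1)}{D(D^2-1)},\qquad b=\frac{r(D-r)}{D(D^2-1)}.
\]
Therefore every operator \(X\) satisfies
\begin{equation}
 \E\,\Tr(\Pi X)\,\Pi=a(\Tr X)I+bX,
 \qquad
 \E\,\Pi X\Pi=aX+b(\Tr X)I.
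\label{eq:twirl}
\end{equation}

The average of \(|s\rangle\langle s|\) is \(I/D\), so a witness has nonnegative trace, and a witness of trace zero has zero expectation in every stabilizer state. Such a witness is zero, by \eqref{eq:twirl} with \(r=1\). The separation theorem now shows that a state \(\rho\) with deviation \(H\) satisfies
\begin{equation}
 \rho\in\STAB
 \quad\Longleftrightarrow\quad
 \Tr(XH)\ge-1\ \text{ for all }X\in\Lambda.
\label{eq:duality}
\end{equation}

\begin{lemma}[Eigenvalues of witnesses]\label{lem:eigen}
For every prime \(p\), every \(n\ge1\) and every \(X\in\Lambda\),
\[
 -I\le X\le\kappa_pI,
 \qquad\text{where}\quad
 \kappa_p=\sqrt p+1+\frac1{\sqrt p}.
\]
\end{lemma}

\begin{proof}
For \(r=1\) we have \(a=b=1/(D(D+1))\). The left side of the first identity in \eqref{eq:twirl} is positive semidefinite, so \(I+X\ge0\).

For the upper bound, suppose first that \(n=1\). Multiplying the same identity by \(X\), taking the trace, and using \(|\mathcal S_1|=p(p+1)\), we get
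\[
 1+\Tr X^2=\sum_{s\in\mathcal S_1}\langle s|X|s\rangle^2.
\]
On each of the \(p+1\) bases, the numbers \(\langle s|X|s\rangle\) are nonnegative and sum to one. Hence the right side is at most \(p+1\), which gives \(X\le\sqrt p\,I\).

Now let \(n\) be arbitrary, and take \(r=p\). By (S1), the compression of \(X\) to the range of \(\Pi\) is a one-qudit witness under the Clifford identification of that range with \(\mathbb C^p\). The case \(n=1\) therefore gives
\[
 \Pi X\Pi\le\sqrt p\,\Tr(\Pi X)\,\Pi .
\]
Average this inequality using \eqref{eq:twirl}, and put \(t=b/a=(D-p)/(pD-1)\). We obtain
\[
 X+tI\le\sqrt p\,(I+tX).
\]
Since \(0\le t\le1/p\), it follows that
\[
 X\le\frac{\sqrt p-t}{1-t\sqrt p}\,I.
\]
The coefficient is increasing in \(t\) on \([0,1/p]\), and it equals \(\kappa_p\) at \(t=1/p\).
\end{proof}

The next lemma is the spectral form of the closure under postselection proved in \cite{ZD}.

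\begin{lemma}[Subspectra]\label{lem:sub}
Let \(\rho\) be absolutely stabilizer, and let \(1\le m\le n\). Let \(J\) be a set of \(p^m\) indices with \(\sum_{j\in J}\lambda_j>0\). Then every \(m\)-qudit state with eigenvalues \(\lambda_i/\sum_{j\in J}\lambda_j\), \(i\in J\), is absolutely stabilizer.
\end{lemma}

\begin{proof}
Let \(\rho'\) be any state with these eigenvalues. Some unitary conjugate of \(\rho\) has compression \(\bigl(\sum_{j\in J}\lambda_j\bigr)\rho'\) to the subspace \(\mathbb C^{p^m}\otimes|0\rangle^{\otimes(n-m)}\). That conjugate lies in \(\STAB\), so \(\rho'\) is a mixture of stabilizer states by (S1). The same argument applies to every unitary conjugate of \(\rho'\).
\end{proof}

\begin{corollary}\label{cor:ratio}
If \(p=2\) and \(\rho\) is absolutely stabilizer, then \(0<D\lambda_i\le2+\sqrt3\) for all \(i\). In particular, \(\|H\|_\infty\le3\).
\end{corollary}

\begin{proof}
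For one qubit, \(\STAB\) is the octahedron of Bloch vectors with \(|x|+|y|+|z|\le1\). An absolutely stabilizer qubit state therefore has a Bloch vector of length at most \(1/\sqrt3\). Its larger eigenvalue is thus at most \(2+\sqrt3\) times its smaller one. Lemma~\ref{lem:sub} with \(J=\{1,D\}\) gives \(\lambda_1\le(2+\sqrt3)\lambda_D\). The claim follows from \(\lambda_D\le1/D\le\lambda_1\).
\end{proof}

\section{The random-witness estimate}\label{sec:witness}

In this section and the next, \(p=2\). Put \(L=\ln|\mathcal S_n|\). Since \(\prod_{j\ge1}(1+2^{-j})<3\), fact (S1) gives
\begin{equation}
 L\le\ln3+\frac{n(n+3)}2\ln2\le3n^2.
\label{eq:count}
\end{equation}
All of our necessary conditions for qubits beyond Corollary~\ref{cor:ratio} come from the following lemma. Its proof uses the standard maximal inequality for sub-gamma variables \cite[Chapter~2]{BLM}, which we derive along the way.

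\begin{lemma}[Random-witness estimate]\label{lem:witness}
Let \(\rho\) be absolutely stabilizer, with deviation \(H\). Then every traceless Hermitian operator \(Y\) satisfies
\begin{equation}
 \Tr(YH)\le\sqrt{2L}\,\|Y\|_2+L\,\|Y\|_\infty.
\label{eq:witness}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that \(Y\ne0\). Let \(y_1,\dots,y_D\) be its eigenvalues, and put \(V=\|Y\|_2^2\) and \(B=\|Y\|_\infty\). For a Haar-random unitary \(U\) and \(s\in\mathcal S_n\), define
\[
 W_s=D\,\langle s|UYU^*|s\rangle.
\]
Since \(U\rho U^*\in\STAB\), for every \(U\) we have
\begin{equation}
 \Tr(YH)=D\Tr\bigl(UYU^*\,U\rho U^*\bigr)\le\max_{s\in\mathcal S_n}W_s.
\label{eq:max}
\end{equation}

We next bound the exponential moments of \(W_s\). Let \(E_1,\dots,E_D\) be independent exponential variables with mean one, and let \(T=\sum_iE_i\). The vector \((E_i/T)_i\) is independent of \(T\), and it has the law of the squared moduli of the coordinates of a uniform unit vector in \(\mathbb C^D\). Thus \(W_s\) has the law of \(DQ\), where \(Q=\sum_iy_iE_i/T\).

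Fix \(0<\theta<1/B\). Since \(\E T=D\), Jensen's inequality applied conditionally on \(Q\) gives
\[
 \E e^{\theta W_s}\le\E e^{\theta TQ}=\prod_{i=1}^D\frac1{1-\theta y_i}.
\]
Expanding the logarithm and using \(\sum_iy_i=0\), we find
\[
 \ln\E e^{\theta W_s}
 \le\sum_{j\ge2}\frac{\theta^j}j\sum_i|y_i|^j
 \le\frac{\theta^2V}{2(1-\theta B)}.
\]
By \eqref{eq:max}, \(e^{\theta\Tr(YH)}\le\sum_s\E e^{\theta W_s}\). Consequently,
\[
 \Tr(YH)\le\frac L\theta+\frac{\theta V}{2(1-\theta B)}.
\]
The choice \(1/\theta=B+\sqrt{V/(2L)}\) gives \eqref{eq:witness}.
\end{proof}

\begin{corollary}\label{cor:crude}
The deviation of an absolutely stabilizer \(n\)-qubit state satisfies \(\|H\|_2^2\le21n^2\).
\end{corollary}

\begin{proof}
Take \(Y=H\) in Lemma~\ref{lem:witness}. By Corollary~\ref{cor:ratio}, the number \(x=\|H\|_2/\sqrt L\) satisfies \(x^2\le\sqrt2\,x+3\). Hence \(x\le(\sqrt2+\sqrt{14})/2<\sqrt7\), and \eqref{eq:count} completes the proof.
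\end{proof}

\section{Proofs of the qubit theorems and consequences}\label{sec:proof}

For \(0\le\eta\le1\), write \(\rho_\eta=(I+\eta Z_1)/D\). Its deviation is \(\eta Z_1\). Lemma~\ref{lem:witness} with \(Y=Z_1\) shows that
\begin{equation}
 \rho_\eta\text{ is absolutely stabilizer}
 \quad\Longrightarrow\quad
 \eta\le\sqrt{\frac{2L}D}+\frac LD.
\label{eq:two-level}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The eigenvalues of \(\rho_\eta\) are \((1\pm\eta)/D\), each with multiplicity \(2^{n-1}\). For this state, \eqref{eq:cnc} becomes
\[
 \bigl(\sqrt{2m+1}-1\bigr)(1+\eta)\le\bigl(\sqrt{2m+1}+1\bigr)(1-\eta),
\]
which is equivalent to \(\eta\sqrt{2m+1}\le1\). All \(n\) inequalities therefore hold when \(\eta=1/\sqrt{2n+1}\).

Suppose that this state is absolutely stabilizer, and set
\[
 u_n=\frac{2n+1}{2^n}\Bigl(\ln3+\frac{n(n+3)}2\ln2\Bigr).
\]
Multiplying \eqref{eq:two-level} by \(\sqrt{2n+1}\) and using \eqref{eq:count}, we get
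\begin{equation}
 1\le\sqrt{2u_n}+\frac{u_n}{\sqrt{2n+1}}.
\label{eq:numeric}
\end{equation}
Now \(u_{12}<25\cdot63.5/4096<0.39\), and for \(n\ge12\),
\[
 \frac{u_{n+1}}{u_n}
 \le\frac12\cdot\frac{2n+3}{2n+1}\cdot\frac{(n+1)(n+4)}{n(n+3)}
 \le\frac12\cdot\frac{27}{25}\cdot\frac{208}{180}<1.
\]
Hence, for all \(n\ge12\), the right side of \eqref{eq:numeric} is less than \(\sqrt{0.78}+0.078<0.97\). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with part (i). Let \(X\in\Lambda\). For every Hermitian \(Y\), the average of \(\langle s|X|s\rangle\langle s|Y|s\rangle^2\) over \(\mathcal S_n\) is nonnegative. By (S3), this means that
\[
 (\Tr Y)^2+\Tr Y^2+2\Tr Y\,\Tr(XY)+2\Tr(XY^2)\ge0.
\]
Put \(\xi=\Tr(XH)\), and substitute \(Y=H+tI/D\) with \(t\in\mathbb R\). The inequality becomes
\[
 \Bigl(1+\frac1D\Bigr)\Bigl(1+\frac2D\Bigr)t^2
 +2\Bigl(1+\frac2D\Bigr)\xi t
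 +\|H\|_2^2+2\Tr(XH^2)\ge0.
\]
This holds for all real \(t\), so the discriminant is nonpositive. Together with Lemma~\ref{lem:eigen}, this yields
\[
 \xi^2\le\frac{D+1}{D+2}\bigl(\|H\|_2^2+2\Tr(XH^2)\bigr)
 \le(1+2\kappa_2)\|H\|_2^2\le9\|H\|_2^2\le1.
\]
Thus \(\rho\in\STAB\) by \eqref{eq:duality}. The hypothesis is invariant under unitary conjugation, so \(\rho\) is absolutely stabilizer.

We turn to \eqref{eq:local}. If \(k>D/2\), then \(n\le\log_2(4k)\), and Corollary~\ref{cor:crude} suffices. Suppose that \(k\le D/2\), and put \(m=\lceil\log_2k\rceil+1\). Then
\[
 k\le2^{m-1},\qquad m\le n,\qquad m\le\log_2(4k).
\]
Write \(h_i=D\lambda_i-1\). Let \(J\) consist of the first \(2^{m-1}\) and the last \(2^{m-1}\) indices. The \(k\) largest values of \(|h_i|\) are attained in \(J\), so
\[
 \sum_{j=1}^k\sigma_j^2\le\sum_{i\in J}h_i^2.
\]

Let \(u\) and \(v\) be the averages of \(h_i\) over the first and the last block of \(J\), respectively, and let \(c=(u+v)/2\) be the average over \(J\). Since the \(h_i\) are nonincreasing and have total sum zero, we have \(u\ge0\ge v\). It follows that
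\[
 \sum_{i\in J}(h_i-c)^2\ge2^m\Bigl(\frac{u-v}2\Bigr)^2\ge2^mc^2,
\]
and hence
\begin{equation}
 \sum_{i\in J}h_i^2=\sum_{i\in J}(h_i-c)^2+2^mc^2\le2\sum_{i\in J}(h_i-c)^2.
\label{eq:recentre}
\end{equation}
By Corollary~\ref{cor:ratio}, \(0<1+c\le2+\sqrt3\). Lemma~\ref{lem:sub}, applied to \(J\), gives an absolutely stabilizer \(m\)-qubit state whose deviation has eigenvalues \((h_i-c)/(1+c)\), \(i\in J\). Applying Corollary~\ref{cor:crude} to that state and using \eqref{eq:recentre}, we obtain
\[
 \sum_{i\in J}h_i^2\le2(2+\sqrt3)^2\cdot21m^2\le600m^2.
\]
This proves \eqref{eq:local}.

It remains to prove \eqref{eq:global}. By Corollary~\ref{cor:crude}, we may assume that \(n\) is large enough to have \(k:=n^6<D\). Write \(H=H_1+H_2\), where \(H_1\) keeps the \(k\) eigenvalues of largest absolute value and \(H_2\) keeps the others. By \eqref{eq:local},
\[
 \|H_1\|_2^2=O(\log^2n),
 \qquad
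 \|H_2\|_\infty\le\sigma_k=O(n^{-3}\log n).
\]
Let \(Y=H_2-(\Tr H_2)I/D\). Then
\[
 \Tr(YH)=\|H_2\|_2^2,\qquad\|Y\|_2\le\|H_2\|_2,\qquad\|Y\|_\infty\le2\sigma_k.
\]
Lemma~\ref{lem:witness} therefore gives
\[
 \|H_2\|_2^2\le\sqrt{2L}\,\|H_2\|_2+2L\sigma_k\le L+\tfrac12\|H_2\|_2^2+2L\sigma_k.
\]
Since \(L\sigma_k=o(1)\), we conclude from \eqref{eq:count} that
\[
 \|H\|_2^2=\|H_1\|_2^2+\|H_2\|_2^2\le2L+O(\log^2n)\le(\ln2)\,n^2+O(n).
 \qedhere
\]
\end{proof}

Every CNC operator has trace norm at most \(\sqrt{2n+1}\). The next proposition shows that the conjecture cannot be repaired by adding further witnesses of moderate trace norm.

\begin{proposition}\label{prop:repair}
Let \(\mathcal X\subseteq\Lambda\) be nonempty. Suppose that every \(n\)-qubit state satisfying \(\Tr(XU\rho U^*)\ge0\) for all \(X\in\mathcal X\) and all unitaries \(U\) is absolutely stabilizer. Then, as \(n\to\infty\),
\[
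 \sup_{X\in\mathcal X}\|X\|_1\ge(1-o(1))\,\frac{2^{n/2}}{n\sqrt{\ln2}}.
\]
\end{proposition}

\begin{proof}
Let \(1/\eta\) be the supremum, which is at least one. For every \(X\in\mathcal X\) and every \(U\),
\[
 D\Tr(XU\rho_\eta U^*)=1+\eta\Tr(XUZ_1U^*)\ge1-\eta\|X\|_1\ge0.
\]
Hence \(\rho_\eta\) is absolutely stabilizer, and the claim follows from \eqref{eq:two-level} and \eqref{eq:count}.
\end{proof}

\section{The trace-norm ball in odd prime dimension}\label{sec:odd}

Throughout this section, \(p\) is an odd prime.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Write \(H=H_+-H_-\), where \(H_+\) and \(H_-\) are the positive and negative parts of \(H\). Both have trace \(\|H\|_1/2\). By Lemma~\ref{lem:eigen}, every \(X\in\Lambda\) satisfies
\[
 \Tr(XH)\ge-\Tr H_+-\kappa_p\Tr H_-
 =-\frac{(\sqrt p+1)^2}{2\sqrt p}\,\|H\|_1.
\]
The first implication now follows from \eqref{eq:duality} and the unitary invariance of the trace norm.

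For the second implication, put \(r=(D-1)/2\). The parity operator \(R\) has eigenvalue \(-1\) with multiplicity \(r\) and eigenvalue \(1\) with multiplicity \(r+1\). Conjugate \(\rho\) so that its first \(r\) eigenvectors span the \(-1\) eigenspace. By (S4),
\begin{equation}
 \lambda_1+\dots+\lambda_r\le\tfrac12.
\label{eq:parity}
\end{equation}
Let \(S_k=\sum_{i\le k}(D\lambda_i-1)\). Then \eqref{eq:parity} says that \(S_r\le1/2\). The sequence \((S_k)\) is concave, \(S_0=S_D=0\), and its maximum \(\|H\|_1/2\) is attained at some \(k\) with \(1\le k\le D-1\). If \(k\ge r\), concavity gives
\[
 S_r\ge\frac rk\,S_k\ge\frac12S_k.
\]
If \(k\le r\), it gives
\[
 S_r\ge\frac{D-r}{D-k}\,S_k\ge\frac12S_k.
\]
In both cases \(\|H\|_1=2S_k\le4S_r\le2\).
\end{proof}

\begin{remark}[Sharpness]
The constant \(2\) in Theorem~\ref{thm:odd} cannot be lowered. For every unit vector \(\psi\), the state \((I+|\psi\rangle\langle\psi|)/(D+1)\) lies in \(\STAB\), by the first identity in \eqref{eq:twirl} with rank-one \(\Pi\). These states are therefore absolutely stabilizer, and their deviation has trace norm \(2(D-1)/(D+1)\).
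\end{remark}

A state is \emph{absolutely Wigner-positive} if all of its unitary conjugates have a nonnegative discrete Wigner function. Zurel and Davis \cite{ZD} showed that such a state need not be absolutely stabilizer. Our proof shows that an amount of noise independent of \(n\) removes the difference.

\begin{corollary}\label{cor:wigner}
If \(\rho\) is absolutely Wigner-positive and \(0\le t\le\sqrt p/(\sqrt p+1)^2\), then \(t\rho+(1-t)I/D\) is absolutely stabilizer.
\end{corollary}

\begin{proof}
The Wigner function of \(U\rho U^*\) at the origin is \(\Tr(RU\rho U^*)/D\), so \(\rho\) satisfies \eqref{eq:parity}. As shown above, this implies \(\|H\|_1\le2\). The deviation of the noisy state is \(tH\), and the first implication of Theorem~\ref{thm:odd} applies.
\end{proof}

\section{Concluding remarks}

We have disproved Conjecture~\ref{conj:zd} and determined the set of absolutely stabilizer states up to a dilation, of order \(n\) for qubits and of constant order for each odd prime. Two questions remain. First, our argument does not decide the conjecture for \(3\le n\le11\). Second, the largest value of \(\|H\|_2\) over absolutely stabilizer \(n\)-qubit states is only located between \(1/3\) and \((\sqrt{\ln2}+o(1))n\). Improving the order of the upper bound would require witnesses that are much smaller on all stabilizer states than Lemma~\ref{lem:witness} guarantees for random ones.

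\begin{thebibliography}{99}

\bibitem{AG} S. Aaronson and D. Gottesman, Improved simulation of stabilizer circuits, \emph{Phys. Rev. A} 70 (2004), 052328.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BK} S. Bravyi and A. Kitaev, Universal quantum computation with ideal Clifford gates and noisy ancillas, \emph{Phys. Rev. A} 71 (2005), 022316.

\bibitem{Gross} D. Gross, Hudson's theorem for finite-dimensional quantum systems, \emph{J. Math. Phys.} 47 (2006), 122107.

\bibitem{GAE} D. Gross, K. Audenaert and J. Eisert, Evenly distributed unitaries: on the structure of unitary designs, \emph{J. Math. Phys.} 48 (2007), 052104.

\bibitem{GB} L. Gurvits and H. Barnum, Largest separable balls around the maximally mixed bipartite quantum state, \emph{Phys. Rev. A} 66 (2002), 062311.

\bibitem{Johnston} N. Johnston, Separability from spectrum for qubit--qudit states, \emph{Phys. Rev. A} 88 (2013), 062330.

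\bibitem{KG} R. Kueng and D. Gross, Qubit stabilizer states are complex projective 3-designs, arXiv:1510.02767.

\bibitem{KZ} M. Ku\'s and K. \.Zyczkowski, Geometry of entangled states, \emph{Phys. Rev. A} 63 (2001), 032307.

\bibitem{Triangle} Z. Liu, T. Haug, Q. Ye, Z.-W. Liu and I. Roth, Triangle Criterion: a mixed-state magic criterion with applications in distillation and detection, preprint, 2025.

\bibitem{LL} Z. Liu and Z.-W. Liu, On the geometry and typicality of quantum magic, preprint, 2026. (Cited from memory; no proof here depends on it.)

\bibitem{LW} Z.-W. Liu and A. Winter, Many-body quantum magic, \emph{PRX Quantum} 3 (2022), 020333.

\bibitem{CNC} R. Raussendorf, J. Bermejo-Vega, E. Tyhurst, C. Okay and M. Zurel, Phase-space-simulation method for quantum computation with magic states on qubits, \emph{Phys. Rev. A} 101 (2020), 012350.

\bibitem{Zhu} H. Zhu, Multiqubit Clifford groups are unitary 3-designs, \emph{Phys. Rev. A} 96 (2017), 062336.

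\bibitem{ZD} M. Zurel and J. Davis, Basis-independent stabilizerness and maximally noisy magic states, arXiv:2602.22336.

\end{thebibliography}

\end{document}
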